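\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{tikz-cd}
\usepackage[colorlinks=true, linkcolor=blue, citecolor=red]{hyperref}

\newcommand{\mc}[1]{\mathcal{#1}}
\newcommand{\mk}[1]{\mathfrak{#1}}
\newcommand{\mb}[1]{\mathbb{#1}}
\newcommand{\Dsg}{D_{\mathrm{sg}}}
\newcommand{\sN}{\underline{\mathcal{N}}}
\newcommand{\sHom}{\underline{\mathrm{Hom}}}
\newcommand{\mcHom}{\mathcal{H}om}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Bl}{Bl}
\DeclareMathOperator{\add}{add}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\Cok}{Coker}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
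\newtheorem{example}[theorem]{Example}

\title{Blow-ups and singularity categories of rational surface singularities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $R$ be a rational surface singularity with residue field $k$. We prove that the singularity category of the blow-up of $\Spec R$ at its closed point is the additive quotient $\Dsg(R)/\add k$. We also show that the subcategory $\add k$ and the triangulated structure of the quotient are determined by the triangulated category $\Dsg(R)$. Consequently, a normal surface singularity which is singularly equivalent to $R$ is rational, and it has the same tree of infinitely near singular points, with the same multiplicities and the same singularity categories. The results hold in every characteristic and require neither a Gorenstein hypothesis nor a dg enhancement. The main tool is a closed formula for the syzygies of the duals of special Cohen--Macaulay modules.
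\end{abstract}

\section{Introduction}
A basic problem about the singularity category $\Dsg(R)=D^b(\mathrm{mod}\,R)/\mathrm{Perf}(R)$ of a local ring is to decide how much geometry it retains. For rational surface singularities, two lines of work bear on this problem.

The first concerns reconstruction. The Dynkin graph of a rational double point can be read off from the Auslander--Reiten quiver of its singularity category \cite{AR,TU}, and a complex isolated hypersurface singularity of given dimension is determined by its dg singularity category \cite{HK}. All other rational surface singularities are non-Gorenstein. Their singularity categories are neither Hom-finite nor Krull--Schmidt, and these methods do not apply. Kalck and Karmazyn \cite{KK} have described the categories of cyclic quotient singularities by finite-dimensional algebras, and the case of cones over rational normal curves is analysed in \cite{Kal}.

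The second concerns partial resolutions. Iyama, Kalck, Wemyss and Yang \cite{IKWY} used special Cohen--Macaulay modules to describe $\Dsg(X)$ for a minimal partial resolution $X\to\Spec R$ with only rational double points. Uehara \cite{Ueh} gave a geometric proof of their theorem. He deduced that $\Dsg(X)$ is an additive quotient of $\Dsg(R)$ when $R$ is itself a rational double point, and asked what happens for other singularities.

Here we show that the canonical resolution of a rational surface singularity, obtained by blowing up singular points one after another, can be carried out inside its singularity category. Let $X=\Bl_{\mk m}\Spec R$, and let $T$ be the product of the completed local rings at the singular points of $X$. We work with the stable category $\sN(R)$ of the duals of special Cohen--Macaulay modules, and construct a commutative diagram
\[
\begin{tikzcd}
\sN(R)\arrow[r,"N\mapsto N_T"]\arrow[d] & \sN(T)\arrow[d] &\\
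\Dsg(R)\arrow[r,"L"] & \Dsg(T) & \Dsg(X).\arrow[l,"\sim"']
\end{tikzcd}
\]
The upper arrow exists for every minimal partial resolution. For the blow-up it commutes with syzygies, and this is why it descends to $L$. Our results fall into two parts.

\vspace{0.5em}
\noindent\textbf{1. The blow-up as an additive quotient.}
The functor $L$ annihilates the residue field $k$, which generates $\Dsg(R)$ as a thick subcategory. So $L$ is in general not a triangle functor. It is, however, an additive quotient, and the triangles of its target can be recovered from those of its source.

\begin{theorem}[Theorem \ref{thm:quotient}]
For every rational surface singularity $R$ there is a triangle equivalence
\[
\Dsg(R)/\add k\simeq \Dsg(\Bl_{\mk m}\Spec R),
\]
where the left-hand side carries the structure defined by right $\add k$-approximations.
\end{theorem}

Iterating, we answer Uehara's question affirmatively for every partial resolution obtained by blowing up singular points (Corollary \ref{cor:iterate}). For arbitrary minimal partial resolutions the quotient formula fails (Example \ref{ex:fail}).

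\vspace{0.5em}
\noindent\textbf{2. Singular equivalences preserve the resolution process.}
We characterize $\add k$ in terms of the triangulated category $\Dsg(R)$ alone (Theorem \ref{thm:intrinsic}). This gives our main result.

\begin{theorem}[Theorem \ref{thm:main}]
Let $R$ and $R'$ be normal surface singularities with triangle equivalent singularity categories, and suppose that $R$ is rational. Then $R'$ is rational, and
\[
\Dsg(\Bl_{\mk m}\Spec R)\simeq\Dsg(\Bl_{\mk m'}\Spec R').
\]
Moreover, the trees of infinitely near singular points of $R$ and $R'$ are isomorphic. Corresponding points have the same multiplicity and equivalent singularity categories, and their blow-ups have the same number of exceptional curves.
\end{theorem}

In particular, only finitely many resolution graphs occur in the singular equivalence class of $R$. We do not prove that only one occurs.

Both theorems rest on a formula for syzygies in terms of the fundamental cycles of all infinitely near singular points (Theorem \ref{thm:formula}).

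\vspace{1em}
Section 2 fixes notation and attaches an exceptional cycle to a short exact sequence. Section 3 constructs the functor $N\mapsto N_T$ and proves the syzygy formula. Section 4 identifies the singularity category of the blow-up, and Section 5 proves its invariance and gives examples.

\paragraph{Convention}
The field $k$ is algebraically closed, of any characteristic. A \emph{surface singularity} is a two-dimensional complete local normal $k$-algebra $(R,\mk m)$ with residue field $k$ which is not regular. Modules are finitely generated and sheaves are coherent. We write $\Omega N$ for the kernel of a minimal free cover of $N$, and $\sHom$ for homomorphisms modulo those factoring through a free module. For an object $A$ of an additive category, $\add A$ consists of the direct summands of finite direct sums of copies of $A$. For an additive subcategory $\mc U\subset\mc C$, the quotient $\mc C/\mc U$ is taken by the ideal of morphisms factoring through $\mc U$. Equivalences are not required to be $k$-linear.

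\section{Preliminaries}
Throughout, $R$ is a rational surface singularity, $Y\to\Spec R$ is its minimal resolution, and $\{E_i\}_{i\in I}$ are the exceptional curves.

\subsection{Infinitely near singular points}
We recall some facts from \cite{Art,Lip,Tju}. Any set $S\subset I$ of curves can be contracted by a morphism $g\colon Y\to X$ to a normal scheme $X$ which is projective over $R$. The singular points of $X$ are rational, and they correspond to the connected components of $S$. The functor $H^2$ vanishes on sheaves on $Y$ and on $X$.

Let $Z$ be the fundamental cycle, that is, the smallest nonzero effective exceptional cycle with $Z\cdot E_i\le0$ for all $i$. Then $\mk m\mc O_Y=\mc O_Y(-Z)$ and $H^0(\mc O_Y(-Z))=\mk m$. The multiplicity of $R$ is $e=-Z^2$, and
\[
K_Y\cdot Z=e-2,\qquad K_Y\cdot E_i=-E_i^2-2\ge0.
\]
The blow-up $\Bl_{\mk m}\Spec R$ is normal, and it is obtained from $Y$ by contracting the curves with $Z\cdot E_i=0$.

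The \emph{tree of infinitely near singular points} has the closed point $o$ of $\Spec R$ as its root, and the children of a point are the singular points of its blow-up. For a point $q$ of this tree, let $R_q$ be its completed local ring and let $J_q\subset I$ be the set of curves contracted to $q$. Let $Z_q=\sum_i z_i^qE_i$ be the fundamental cycle of $J_q$, and put
\[
e_q:=-Z_q^2,\qquad I_q:=\{i\in J_q\mid Z_q\cdot E_i<0\}.
\]
Thus $I_q$ is the set of exceptional curves of the blow-up of $q$, and $I$ is the disjoint union of the sets $I_q$. We have
\begin{equation}\label{eq:cycles}
Z_p\cdot Z_q=0\ \ (p\ne q),\qquad Z_q\le Z,\qquad 2\le e_q\le e.
\end{equation}
Indeed, if $q$ is a proper descendant of $p$, then $Z_p\cdot E_i=0$ for $i\in J_q$. If $p$ and $q$ are incomparable, then the supports of $Z_p$ and $Z_q$ are disjoint. The part of $Z$ supported on $J_q$ has nonpositive intersection with the curves of $J_q$, so it is at least $Z_q$. Finally, $e_q-2=K_Y\cdot Z_q\le K_Y\cdot Z$.

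\subsection{Duals of special Cohen--Macaulay modules}
Let $\mc N(R)$ be the category of kernels of surjections from free modules to maximal Cohen--Macaulay modules, and let $\sN(R):=\mc N(R)/\add R$. By \cite[Corollary 2.9]{IW}, the objects of $\mc N(R)$ are exactly the $R$-duals of the special Cohen--Macaulay modules. Let $\mc N(Y)$ be the category of vector bundles $\mc F$ on $Y$ such that $\mc F^\vee$ is globally generated and $H^1(\mc F)=0$. We use Wunram's correspondence in the following dual form.

\begin{theorem}[{\cite{Wun}, \cite[\S3.5]{VdB}; see \cite[\S3]{Ueh} for any characteristic}]\label{thm:wunram}
The functor $H^0\colon\mc N(Y)\to\mc N(R)$ is an equivalence. Denote its quasi-inverse by $N\mapsto N^Y$. The indecomposable objects of $\mc N(R)$ are $R$ and modules $N_i$ $(i\in I)$, which satisfy
\[
c_1(N_i^Y)\cdot E_j=-\delta_{ij},\qquad \rank N_i=z_i^o.
\]
\end{theorem}

Since $(N^Y)^\vee$ is globally generated and $H^2$ vanishes, every sheaf $\mc G$ satisfies
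\begin{equation}\label{eq:ext}
H^1(Y,\mc G)=0\ \Longrightarrow\ \Ext^1_Y(N^Y,\mc G)=0.
\end{equation}

Let $G:=\bigoplus_{i\in I}\mb Z[N_i]$ be the split Grothendieck group of $\sN(R)$. For $N\in\mc N(R)$ we have $[N]=-\sum_j(c_1(N^Y)\cdot E_j)[N_j]$. For an exceptional cycle $D$, set
\[
\kappa(D):=-\sum_j(D\cdot E_j)[N_j]\in G.
\]
The map $\kappa$ is injective because the intersection form is negative definite. Define $\rho_q\colon G\to\mb Z$ by $\rho_q([N_i])=z_i^q$, so that
\begin{equation}\label{eq:rho}
\rho_q(\kappa(D))=-Z_q\cdot D.
\end{equation}
We write $\rho_q(N)$ for $\rho_q([N])$. Note that $\rho_o(N)\le\rank N$, with equality exactly when $N$ has no free summand. For $V\subset I$, put $N_V:=\bigoplus_{i\in V}N_i$.

\begin{lemma}\label{lem:defect}
Let $\xi\colon0\to N'\to N\to N''\to0$ be an exact sequence of $R$-modules with $N,N''\in\mc N(R)$. Then $N'\in\mc N(R)$, and there is an exact sequence
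\[
0\to N'^Y\to N^Y\to N''^Y\to\mc F\to0
\]
with $H^0(\mc F)=H^1(\mc F)=0$. The cycle $D(\xi)=\sum_i d_iE_i$ of $\mc F$ satisfies
\begin{gather*}
d_i=\dim_k\Cok\bigl(\Hom_R(N_i,N)\to\Hom_R(N_i,N'')\bigr),\\
\kappa(D(\xi))=[N']+[N'']-[N].
\end{gather*}
\end{lemma}

\begin{proof}
Let $\mc K$, $\mc I$ and $\mc F$ be the kernel, image and cokernel of $N^Y\to N''^Y$. This map is surjective on global sections, so $H^0(\mc I)=N''$. It follows that $H^1(\mc K)=H^1(\mc I)=0$ and $H^0(\mc F)=H^1(\mc F)=0$. The sheaf $\mc F$ is supported on the exceptional curves and has no nonzero subsheaf of finite length. Hence $\mc I$ is locally free, and $\mc K$ is a subbundle of $N^Y$. Therefore $\mc K\in\mc N(Y)$, and $H^0(\mc K)=N'$.

By \eqref{eq:ext}, the cokernel in the statement is $\Hom_Y(N_i^Y,\mc F)$, and $\Ext^1_Y(N_i^Y,\mc F)=0$. As $\chi(\mc F)=0$, Riemann--Roch shows that its dimension is $-c_1(N_i^Y)\cdot D(\xi)=d_i$. The last formula follows by taking first Chern classes.
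\end{proof}

We call $D(\xi)$ the \emph{defect} of $\xi$, and say that $\xi$ \emph{avoids} $V\subset I$ if $d_i=0$ for all $i\in V$. The horseshoe lemma, applied to minimal covers of $N'$ and $N''$, gives an exact sequence
\[
\Omega\xi\colon\ 0\to\Omega N'\to\Omega N\oplus(\text{free})\to\Omega N''\to0
\]
in $\mc N(R)$. The module $\Omega N$ has no free summand for any $N\in\mc N(R)$: modulo a system of parameters, it lies in $\mk m$ times a free module and is therefore killed by the socle.

\subsection{Singularity categories and additive quotients}\label{subsec:quot}
The category $\Dsg(R)$ is the stabilization of the stable module category \cite{KV,Bel,Che}. Since third syzygies lie in $\mc N(R)$, this has the following consequences.
\begin{itemize}
\item There are natural isomorphisms $\Omega N\cong N[-1]$. Every object is isomorphic to $N[2n]$ with $N\in\mc N(R)$, where $n$ may be taken to be any sufficiently large integer.
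\item $\Hom_{\Dsg(R)}(N,N')=\varinjlim_n\sHom_R(\Omega^nN,\Omega^nN')$.
\item Every distinguished triangle is isomorphic to an even shift of the triangle of a short exact sequence in $\mc N(R)$.
\end{itemize}
We use even shifts only to avoid signs.

Next let $\mc U$ be an additive subcategory of a triangulated category $\mc C$. A distinguished triangle $A'\to A\to A''\to A'[1]$ is \emph{$\mc U$-exact} if $\Hom(U,A)\to\Hom(U,A'')$ is surjective for all $U\in\mc U$. Suppose that for each object $B$ we have chosen a $\mc U$-exact triangle
\begin{equation}\label{eq:approx}
B\langle-1\rangle\to U_B\to B\to B\langle-1\rangle[1],\qquad U_B\in\mc U.
\end{equation}
Any morphism $\varphi\colon B\to A''$ extends to a morphism from \eqref{eq:approx} to a given $\mc U$-exact triangle ending in $A''$. The component $B\langle-1\rangle\to A'$, taken in $\mc C/\mc U$, depends only on the class of $\varphi$ in $\mc C/\mc U$. Thus $\langle-1\rangle$ is an endofunctor of $\mc C/\mc U$, and each $\mc U$-exact triangle yields a sequence
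\[
A''\langle-1\rangle\to A'\to A\to A''
\]
in $\mc C/\mc U$. The sequences isomorphic to these are the \emph{induced triangles}. This standard construction (see \cite{BM,XZO}) depends, up to natural isomorphism, only on the pair $(\mc C,\mc U)$.

\section{Syzygies on minimal partial resolutions}
\subsection{Restriction to the singular points}
Let $g\colon Y\to X$ contract a set $S\subset I$, and put $V:=I\setminus S$. Let $T$ be the product of the completed local rings at the singular points of $X$. Then $Y_T:=Y\times_X\Spec T$ is the minimal resolution of $\Spec T$, with exceptional curves indexed by $S$. We apply the notation of \S2 to $T$ factor by factor.

For $N\in\mc N(R)$, put $N^X:=g_*N^Y$, and let $N_T$ be the pullback of $N^X$ to $\Spec T$. The Leray spectral sequence gives
\begin{equation}\label{eq:leray}
R^1g_*N^Y=0,\qquad H^1(X,N^X)=0.
\end{equation}
Hence $N^Y|_{Y_T}\in\mc N(Y_T)$ and $N_T\in\mc N(T)$. Comparing first Chern classes, we see that $(N_i)_T$ is projective for $i\in V$. For $i\in S$ it is, up to projective summands, the indecomposable $T$-module attached to $E_i$.

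The next proposition is a version for $\mc N(R)$ of arguments in \cite[\S\S4, 5]{Ueh}; compare also \cite{IKWY}.

\begin{proposition}\label{prop:local}
\begin{enumerate}
\item If a short exact sequence $\xi$ in $\mc N(R)$ avoids $V$, then the induced sequences $\xi^X$ and $\xi_T$ are exact.
\item The functor $N\mapsto N_T$ induces an equivalence $\sN(R)/\add N_V\to\sN(T)$.
\item Pullback is a triangle equivalence $\Dsg(X)\to\Dsg(T)$.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) The sheaf $\mc F$ of Lemma \ref{lem:defect} is supported on curves contracted by $g$. So $g_*\mc F$ has finite length, and it vanishes because $H^0(\mc F)=0$. Now use \eqref{eq:leray}.

(2) We have already seen that the functor is defined and essentially surjective. For $M,N\in\mc N(R)$, the natural map
\[
g_*\mcHom(M^Y,N^Y)\to\mcHom(M^X,N^X)
\]
is an isomorphism: this is clear at smooth points, and it follows at singular points from Theorem \ref{thm:wunram} for $T$. Hence $\mcHom(M^X,N^X)$ has $H^0=\Hom_R(M,N)$, and it has $H^1=0$ by \eqref{eq:ext}.

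Choose a right $\add(R\oplus N_V)$-approximation $P\to N$, and let $N'$ be its kernel. By (1), the sequence $0\to N'^X\to P^X\to N^X\to0$ is exact, and $P^X$ is locally free. In the exact sequence
\[
0\to\mcHom(M^X,N'^X)\to\mcHom(M^X,P^X)\to\mcHom(M^X,N^X)\to\mc Q\to0,
\]
the sheaf $\mc Q$ is therefore supported at the singular points, with $H^0(\mc Q)=\sHom_T(M_T,N_T)$. The first two terms have no $H^1$, so $H^0(\mc Q)$ is the cokernel of $\Hom_R(M,P)\to\Hom_R(M,N)$. This cokernel is the space of morphisms from $M$ to $N$ in $\sN(R)/\add N_V$.

(3) By \cite[\S2]{Orl}, completion along the singular locus induces an equivalence between the idempotent completions of the singularity categories. So the pullback is fully faithful. It is essentially surjective because, by (2), every object of $\Dsg(T)$ is a shift of some $N_T$.
\end{proof}

\subsection{Syzygies on the blow-up}
We now take $X=\Bl_{\mk m}\Spec R$, so that $V=I_o$ and $T=\prod_cR_c$, where $c$ runs over the children of $o$. Put $\mc O_X(1):=\mk m\mc O_X$, and fix a trivialization of its pullback to $\Spec T$.

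\begin{proposition}\label{prop:twist}
Suppose that $N\in\mc N(R)$ has no free summand. Then every section of $N^X$ lies in the subsheaf $N^X(1)$, and an exact sequence $0\to N'\to R^a\to N\to0$ induces an exact sequence
\begin{equation}\label{eq:twist}
0\to N'^X\to\mc O_X^a\to N^X(1)\to0.
\end{equation}
Consequently, there is an isomorphism $\theta\colon(\Omega N)_T\cong\Omega(N_T)$ of functors $\sN(R)\to\sN(T)$.
\end{proposition}

\begin{proof}
A section of $N^Y$ is a morphism $(N^Y)^\vee\to\mc O_Y$. The source is generated by its module of global sections, which has no free summand. So the image lies in $\mk m\mc O_Y=\mc O_Y(-Z)$. Since $g_*(N^Y(-Z))=N^X(1)$, this proves the first claim.

By \eqref{eq:leray} and the vanishing of $H^2$, the sheaf $N^X(1)$ is $0$-regular in the sense of Castelnuovo--Mumford with respect to $\mc O_X(1)$, which is very ample over $R$. It is therefore generated by $H^0(N^X(1))=N$. The kernel of $\mc O_X^a\to N^X(1)$ is $N'^X$ by Lemma \ref{lem:defect}. This gives \eqref{eq:twist}.

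Over $T$, the sequence \eqref{eq:twist} is a free cover of $N^X(1)_T\cong N_T$ with kernel $N'_T$. A homomorphism between modules without free summands lifts to their free covers, and so induces a morphism between the sequences \eqref{eq:twist}. Hence the resulting isomorphism $\theta$ is natural.
\end{proof}

\begin{theorem}\label{thm:formula}
For $N\in\mc N(R)$, the defect of $0\to\Omega N\to R^a\to N\to0$ is $\sum_q\rho_q(N)Z_q$, where $q$ runs over all infinitely near singular points, including $o$. In particular,
\[
\dim_k\sHom_R(N_i,N_j)=\sum_qz_i^qz_j^q,\qquad
[\Omega N]=-[N]+\sum_q\rho_q(N)\,\kappa(Z_q).
\]
\end{theorem}

\begin{proof}
We use induction on $|I|$. The defect does not depend on the free cover and is unchanged by adding free summands, so we may assume that $N$ has no free summand. By Proposition \ref{prop:twist}, the image $\mc I$ of $\mc O_Y^a\to N^Y$ satisfies
\[
\mc I\subset N^Y(-Z)\subset N^Y.
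\]
The cycle of $N^Y/N^Y(-Z)$ is $(\rank N)Z=\rho_o(N)Z$. By \eqref{eq:twist}, the sheaf $N^Y(-Z)/\mc I$ is supported on the curves contracted by $g$. On $Y_T$ we have $N^Y(-Z)\cong(N_T)^{Y_T}$, and $\mc I$ is the subsheaf generated by the global sections. So the cycle of $N^Y(-Z)/\mc I$ is the defect of a free cover of $N_T$. By induction, this is $\sum_{q\ne o}\rho_q(N)Z_q$. The two formulas now follow from Lemma \ref{lem:defect}.
\end{proof}

\begin{corollary}\label{cor:numerics}
\begin{enumerate}
\item We have $\rho_q(\Omega N)=(e_q-1)\rho_q(N)$. The endomorphism $\Omega$ of $G\otimes\mb Q$ is invertible, and its largest eigenvalue is $e-1$.
\item Let $i\in I_q$. If $N_j$ is a summand of $\Omega N_i$, then $j\in I_p$, where $p$ is $q$ or an ancestor of $q$. Every $N_j$ with $j\in I_q\setminus\{i\}$ is a summand of $\Omega N_i$.
\item The module $K:=\Omega^2k$ lies in $\mc N(R)$. It satisfies $\add K=\add N_{I_o}$ and $\Omega K\cong K^{\oplus(e-1)}$ in $\sN(R)$.
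\item For a short exact sequence $\xi$ in $\mc N(R)$, we have
\[
D(\Omega\xi)=-D(\xi)-\sum_q\bigl(Z_q\cdot D(\xi)\bigr)Z_q.
\]
\end{enumerate}
\end{corollary}

\begin{proof}
(1) By \eqref{eq:cycles} and \eqref{eq:rho}, we have $\rho_p(\kappa(Z_q))=\delta_{pq}e_q$. This gives the first formula. It also shows that $G\otimes\mb Q$ is the direct sum of the lines $\mb Q\kappa(Z_q)$ and of $\bigcap_q\ker\rho_q$. The map $\Omega$ acts on these by $e_q-1$ and by $-1$, respectively.

(2) If $q=o$, then $[\Omega N_i]=-[N_i]+z_i^o\kappa(Z)$, and the coefficients of $\kappa(Z)$ are positive on $I_o$ and zero elsewhere. If $q\ne o$, then $\theta$ identifies the summands of $\Omega N_i$ indexed by $I\setminus I_o$ with those of $\Omega((N_i)_T)$, and we use induction.

(3) Let $\mc K$ be the kernel of the surjection $\mc O_Y^a\to\mc O_Y(-Z)$ given by minimal generators of $\mk m$. Then $\mc K\in\mc N(Y)$, $H^0(\mc K)=K$ and $c_1(\mc K)=Z$. Hence $[K]=\kappa(Z)$, and the claims follow from the proof of (1).

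(4) Lemma \ref{lem:defect} gives $\kappa(D(\Omega\xi))=\Omega\,\kappa(D(\xi))$. Apply Theorem \ref{thm:formula} and \eqref{eq:rho}.
\end{proof}

\section{The singularity category of the blow-up}
Write $\mc C:=\Dsg(R)$. We first compare exactness in $\mc C$ with exactness in $\mc N(R)$.

\begin{lemma}\label{lem:faithful}
The functor $\Omega\colon\sN(R)\to\sN(R)$ is faithful. Hence so is $\sN(R)\to\mc C$.
\end{lemma}

\begin{proof}
The finitely presented contravariant functors on $\sN(R)$ are the modules over the finite-dimensional algebra $\sHom_R(N_I,N_I)$. Let $H$ be the right exact endofunctor of this module category which extends $\sHom(-,N)\mapsto\sHom(-,\Omega N)$.

A module $F$ has a projective presentation induced by a homomorphism $N\to N''$, which we may make surjective by adding a free module to $N$. Let $\xi$ be the resulting short exact sequence. Then
\[
\sHom(-,N')\to\sHom(-,N)\to\sHom(-,N'')\to F\to0
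\]
is the beginning of a projective resolution. The functor $H$ sends it to the analogous exact sequence for $\Omega\xi$. So the first left derived functor of $H$ vanishes, and $H$ is exact.

The dimension vectors of $F$ and $HF$ are $D(\xi)$ and $D(\Omega\xi)$. We have $\kappa(D(\Omega\xi))=\Omega\,\kappa(D(\xi))$, where $\kappa$ and $\Omega$ are injective. Thus $HF=0$ implies $F=0$. An exact functor with this property is faithful.
\end{proof}

Call a nonzero full subcategory $\mc V\subset\mc C$ \emph{stable} if it is closed under isomorphisms, finite direct sums, direct summands and the shifts $[\pm1]$. Its \emph{index set} is $V:=\{i\in I\mid N_i\in\mc V\}$. By \S\ref{subsec:quot}, the objects of $\mc V$ are, up to isomorphism, the $N[2n]$ with $N\in\add N_V$. The functor $\Omega$ preserves $\add N_V$, and
\begin{equation}\label{eq:colim}
\Hom_{\mc C/\mc V}(N,N')=\varinjlim_n\Hom_{\sN(R)/\add N_V}(\Omega^nN,\Omega^nN').
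\end{equation}

\begin{lemma}\label{lem:exact}
Let $\mc V$ be stable with index set $V$. The triangle of a short exact sequence $\xi$ in $\mc N(R)$ is $\mc V$-exact if and only if $\Omega^n\xi$ avoids $V$ for all $n\ge1$.
\end{lemma}

\begin{proof}
Write $\xi$ as $0\to N'\to N\to N''\to0$. A morphism in $\mc C$ from an object of $\mc V$ to $N''$ is represented by a homomorphism $P\to\Omega^nN''$ with $P\in\add N_V$ and $n\ge1$. If $\Omega^n\xi$ avoids $V$, this homomorphism lifts to the middle term.

Conversely, suppose that the triangle is $\mc V$-exact. For $i\in V$ and $n\ge1$, consider the exact sequence
\[
\sHom(N_i,\Omega^nN)\to\sHom(N_i,\Omega^nN'')\to\sHom(N_i,\Omega^{n-1}N').
\]
The last map is composition with a shift of the connecting morphism. Since $\mc V$ is closed under shifts, its values vanish in $\mc C$. By Lemma \ref{lem:faithful} the map is zero, so $\Omega^n\xi$ avoids $V$.
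\end{proof}

Put $\mc U:=\add k\subset\mc C$. By Corollary \ref{cor:numerics}(3), we have $K\cong k[-2]$ and
\[
k[-1]\cong k^{\oplus(e-1)}.
\]
So $\mc U=\add K$ is stable. Its index set is $I_o$, since for $i\in I_q$ with $q\ne o$ we have $\rho_q(\Omega^nN_i)>0$ for all $n$, whereas $\rho_q$ vanishes on $\add N_{I_o}$.

\begin{theorem}\label{thm:quotient}
Every object of $\mc C$ admits a $\mc U$-exact triangle \eqref{eq:approx}. With the functor $\langle-1\rangle$ and the induced triangles, $\mc C/\mc U$ is a triangulated category, and there is a triangle equivalence
\[
\Dsg(R)/\add k\simeq\Dsg(\Bl_{\mk m}\Spec R).
\]
Moreover, $B\langle-1\rangle\cong B[-1]$ in $\mc C/\mc U$ for every object $B$.
\end{theorem}

\begin{proof}
By Proposition \ref{prop:local}(3), we may replace the right-hand side by $\Dsg(T)$.

\emph{Step 1: the additive equivalence.} Using the isomorphism $\theta$, the rule $N[2n]\mapsto N_T[2n]$ defines an additive functor $L\colon\mc C\to\Dsg(T)$ with $L(B[-1])\cong(LB)[-1]$. By \eqref{eq:colim} and Proposition \ref{prop:local}(2), it induces an equivalence $\mc C/\mc U\to\Dsg(T)$.

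\emph{Step 2: the $\mc U$-exact triangles.} Call a short exact sequence in $\mc N(R)$ \emph{admissible} if it avoids $I_o$ and none of its terms has a free summand. We claim that $\Omega\xi$ is admissible whenever $\xi$ avoids $I_o$.

In that case $Z\cdot D(\xi)=0$, so $\Omega\xi$ avoids $I_o$ by Corollary \ref{cor:numerics}(4). Hence $Z\cdot D(\Omega\xi)=0$ as well, and $\rho_o$ is additive on $\Omega\xi$ by Lemma \ref{lem:defect} and \eqref{eq:rho}. The two end terms have no free summand, so $\rho_o$ equals the rank on them. It therefore equals the rank on the middle term, which proves the claim.

By Lemma \ref{lem:exact}, the $\mc U$-exact triangles are, up to isomorphism, the even shifts of the triangles of admissible sequences. For $N\in\mc N(R)$, a right $\add(R\oplus N_{I_o})$-approximation of $N$ gives a sequence $\xi$ which avoids $I_o$. Then $\Omega^2\xi$ is admissible, and its middle term lies in $\add N_{I_o}$. We take the even shifts of the triangles of these sequences as our triangles \eqref{eq:approx}.

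\emph{Step 3: the connecting morphisms.} Let $\xi\colon0\to N'\to N\to N''\to0$ be admissible. By Proposition \ref{prop:local}(1), the sequence $\xi_T$ is exact. It gives a distinguished triangle
\[
N''_T[-1]\xrightarrow{\partial_\xi}N'_T\to N_T\to N''_T
\]
in $\Dsg(T)$, and $\partial_\xi$ is natural for morphisms of admissible sequences.

Apply Proposition \ref{prop:twist} to the three columns of the horseshoe diagram defining $\Omega\xi$. We obtain an exact $3\times3$ diagram on $X$ whose rows are $(\Omega\xi)^X$, a split sequence of free sheaves, and $\xi^X(1)$. Its pullback to $\Spec T$ is a horseshoe diagram for $\xi_T$, and its columns are the ones defining $\theta$. Doing this twice, we see that $\theta$ identifies $\partial_{\Omega^2\xi}[2]$ with $\partial_\xi$. So we may replace $\xi$ by $\Omega^2\xi$ without changing the connecting morphism.

Since $LU_B=0$, the connecting morphism for \eqref{eq:approx} is an isomorphism
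\[
\eta_B\colon(LB)[-1]\to L(B\langle-1\rangle).
\]
Now take a morphism $\varphi\colon B\to A''$ and a $\mc U$-exact triangle ending in $A''$ which comes from an admissible sequence $\xi$. After passing to sufficiently high even syzygies, $\varphi$ is represented by a homomorphism between the right-hand terms of $\xi$ and of the sequence chosen for $B$. The middle term of the latter sequence lies in $\add N_{I_o}$, and $\xi$ avoids $I_o$. So this homomorphism extends to a morphism of exact sequences. Its left-hand component represents the morphism $\psi\colon B\langle-1\rangle\to A'$ of \S\ref{subsec:quot}. The naturality of $\partial$ gives
\[
L\psi\circ\eta_B=\partial_\xi\circ(L\varphi)[-1].
\]
If $\xi$ is the sequence chosen for $A''$, this says that $\eta$ is natural. If $\varphi$ is the identity, it says that $(L,\eta)$ sends induced triangles to distinguished triangles.

Finally, every morphism of $\Dsg(T)$ is isomorphic to $L\varphi$ for some $\varphi\colon A\to A''$. The morphism $A\oplus U_{A''}\to A''$ is part of a $\mc U$-exact triangle. Hence every distinguished triangle of $\Dsg(T)$ is isomorphic to the image of an induced triangle. The last assertion of the theorem follows from $\eta_B$ and Step 1.
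\end{proof}

\begin{corollary}\label{cor:iterate}
Let $X\to\Spec R$ be a composition of blow-ups of singular points, and let $V\subset I$ be the set of its exceptional curves. Then $\Dsg(X)$ is equivalent to the additive quotient $\Dsg(R)/\add N_V$.
\end{corollary}

\begin{proof}
The first blow-up corresponds to the quotient by $\add k=\add N_{I_o}$. For $i\notin I_o$, the functor $L$ sends $N_i$ to the corresponding module over one of the rings $R_c$. Use induction on the number of blow-ups, together with Proposition \ref{prop:local}(3).
\end{proof}

\section{Invariance under singular equivalences}
\subsection{An intrinsic description of $\add k$}
One might expect $\add k$ to be the smallest stable subcategory of $\mc C$ when $R$ is not Gorenstein. This fails when the multiplicity does not drop under blowing up.

\begin{example}\label{ex:star}
Let the graph consist of a $(-3)$-curve $E_0$ meeting three $(-2)$-curves $E_1,E_2,E_3$. Then $I_o=\{1,2,3\}$, and the blow-up has one singular point, with fundamental cycle $E_0$. Both points have multiplicity $3$. Theorem \ref{thm:formula} gives $\Omega N_0\cong N_0^{\oplus2}$. So $\add N_0$ is a stable subcategory which has no nonzero object in common with $\add k$.
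\end{example}

The last assertion of Theorem \ref{thm:quotient} supplies the missing condition.

\begin{definition}
A stable subcategory $\mc V\subset\mc C$ is \emph{balanced} if every object $B$ admits a $\mc V$-exact triangle $B'\to W\to B\to B'[1]$ with $W\in\mc V$ and $B'\cong B[-1]$ in $\mc C/\mc V$.
\end{definition}

\begin{theorem}\label{thm:intrinsic}
If $e\ge3$, then $\add k$ is the smallest balanced subcategory of $\Dsg(R)$.
\end{theorem}

\begin{proof}
By Theorem \ref{thm:quotient}, $\add k$ is balanced. Let $\mc V$ be balanced, with index set $V$. If $V$ meets $I_o$, then it contains $I_o$ by Corollary \ref{cor:numerics}(2), and so $\add k\subset\mc V$. We assume that $V\cap I_o=\emptyset$ and derive a contradiction. Put $S:=I\setminus V$.

\emph{Step 1: there is a point $q\ne o$ with $I_q\subset V$ and $e_q=e$.} Choose $q$ such that $V$ meets $I_q$ but does not meet $I_p$ for any proper ancestor $p$ of $q$. Then $q\ne o$. By Corollary \ref{cor:numerics}(2), we have $I_q\subset V$, and $\Omega$ preserves $\add N_{I_q}$. The functions $\rho_o$ and $\rho_q$ are positive on each $N_i$ with $i\in I_q$. Hence, for such an $i$, the ratio $\rho_o(\Omega^nN_i)/\rho_q(\Omega^nN_i)$ stays between two positive constants. By Corollary \ref{cor:numerics}(1), this forces $e_q=e$.

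\emph{Step 2: each connected component of $S$ which meets $I_o$ consists of $(-2)$-curves.} The cycle $D:=Z-Z_q$ is effective, and $K_Y\cdot D=e-e_q=0$. So its support consists of $(-2)$-curves. This support contains $I_o$, because $J_q\cap I_o=\emptyset$.

For $i\in S$ we have $i\notin I_q$, so $Z_q\cdot E_i\ge0$ and $D\cdot E_i\le0$. If such a curve $E_i$ is not in the support of $D$, it follows that none of its neighbours is. Therefore a connected component of $S$ which meets the support of $D$ is contained in it.

\emph{Step 3: the contradiction.} Apply the definition of a balanced subcategory to $B=K$. By Lemma \ref{lem:exact} and \eqref{eq:colim}, for a large even integer $n$ the triangle is a shift of the triangle of an exact sequence
\[
0\to N'\to P\to\Omega^nK\to0,\qquad P\in\add(R\oplus N_V),
\]
which avoids $V$, with $N'\cong\Omega^{n+1}K$ in $\sN(R)/\add N_V$. Now let $T$ be the ring attached to the contraction of $S$. By Proposition \ref{prop:local},
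\[
(\Omega^{n+1}K)_T\cong N'_T\cong\Omega\bigl((\Omega^nK)_T\bigr)\qquad\text{in }\sN(T).
\]
The summands of $\Omega^nK$ are indexed by $I_o$. By Step 2, the module $(\Omega^nK)_T$ is therefore free over every factor of $T$ which is not a rational double point. Over a rational double point, $\Omega$ is an autoequivalence of the stable category. So $(\Omega^{n+1}K)_T$ and $(\Omega^nK)_T$ have the same number of indecomposable summands in $\sN(T)$.

This number is nonzero because $I_o\subset S$. But $\Omega^{n+1}K\cong(\Omega^nK)^{\oplus(e-1)}$ and $e\ge3$, a contradiction.
\end{proof}

\subsection{The main theorem}
\begin{theorem}\label{thm:main}
Let $R$ be a rational surface singularity, let $R'$ be a surface singularity, and let $\Phi\colon\Dsg(R)\to\Dsg(R')$ be a triangle equivalence.
\begin{enumerate}
\item $R'$ is rational, and $\Phi(\add k)=\add k$.
\item $\Phi$ induces a triangle equivalence $\Dsg(\Bl_{\mk m}\Spec R)\simeq\Dsg(\Bl_{\mk m'}\Spec R')$.
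\item There is an isomorphism $q\mapsto q'$ between the rooted trees of infinitely near singular points of $R$ and $R'$ such that
\[
\Dsg(R_q)\simeq\Dsg(R'_{q'}),\qquad e_q=e_{q'},\qquad |I_q|=|I_{q'}|.
\]
\end{enumerate}
\end{theorem}

\begin{proof}
(1) For each $i\in I$, choose a surjection $N\to N_i$ in $\mc N(R)$ which is not split and through which all radical homomorphisms $N_j\to N_i$ factor. By Lemma \ref{lem:defect}, the resulting sequence has defect $E_i$. If $N'$ is its kernel, then
\begin{equation}\label{eq:AR}
\kappa(E_i)=[N']+[N_i]-[N].
\end{equation}
Thus $K_0(\Dsg(R))$ is a quotient of the finite group $G/\operatorname{Im}\kappa$. The group $K_0(\Dsg(R'))$ is then finite as well, and it surjects onto the divisor class group of $R'$. A surface singularity with finite divisor class group is rational \cite[Theorem 17.4]{Lip}. So $R'$ is rational.

The split Grothendieck group of $\Dsg(R)$ is the direct limit of $G$ under $\Omega$. By Corollary \ref{cor:numerics}(1), its rank is $|I|$, and the largest eigenvalue of $[-1]$ on it is $e-1$. Hence $R$ and $R'$ have the same multiplicity and the same number of exceptional curves. If $e\ge3$, then $\Phi(\add k)=\add k$ by Theorem \ref{thm:intrinsic}.

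If $e=2$, then $\Dsg(R)=\sN(R)$, and $\Phi$ gives a bijection between the indecomposable objects. Formula \eqref{eq:AR} holds for any triangle $N'\to N\to N_i\to N'[1]$ such that the cokernel of $\sHom(-,N)\to\sHom(-,N_i)$ is simple. So the bijection preserves the intersection matrix. It therefore preserves $I_o$, and hence $\add k$.

(2) This follows from (1) and Theorem \ref{thm:quotient}, since the induced triangles depend only on the pair $(\Dsg(R),\add k)$.

(3) By Theorem \ref{thm:formula}, we have $\sHom(N_i,N_j)\ne0$ for all $i$ and $j$. By Lemma \ref{lem:faithful}, there is then a nonzero morphism between any two nonzero objects of $\Dsg(R)$. In particular, the singularity category of a rational surface singularity is not a product of two nonzero categories. The equivalence
\[
\prod_c\Dsg(R_c)\simeq\prod_{c'}\Dsg(R'_{c'})
\]
given by (2) must therefore match the factors. Induction on $|I|$ gives the isomorphism of trees and the equivalences $\Dsg(R_q)\simeq\Dsg(R'_{q'})$. By the proof of (1), we have $e_q=e_{q'}$ and $|J_q|=|J_{q'}|$. Finally, $|I_q|$ is $|J_q|$ minus the sum of $|J_c|$ over the children $c$ of $q$.
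\end{proof}

\begin{corollary}
The triangulated category $\Dsg(R)$ determines the number of blow-ups needed to resolve $R$, and the Dynkin type of each infinitely near double point. The surface singularities which are singularly equivalent to $R$ have only finitely many resolution graphs.
\end{corollary}

\begin{proof}
The first assertion follows from Theorem \ref{thm:main} and the case $e=2$ of its proof. For the second, the number $|I|$ is fixed, each graph is a tree, and $-E_i^2-2\le K_Y\cdot Z=e-2$.
\end{proof}

\subsection{Examples and comparison with earlier work}
\begin{example}
Consider the chains of curves with self-intersection numbers $(-3,-2,-3)$ and $(-2,-4,-2)$. Both singularities have multiplicity $4$, three exceptional curves and divisor class group $\mb Z/12$. The blow-up of the first has an $A_1$ point, while the blow-up of the second is smooth. So they are not singularly equivalent.
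\end{example}

\begin{example}
The infinitely near singular points of $E_8$ have types $E_8$, $E_7$, $D_6$, $D_4$ and four times $A_1$. Theorem \ref{thm:formula} gives
\[
\dim_k\sHom(N_I,N_I)=29^2+17^2+9^2+5^2+4=1240,
\]
in agreement with the computation in \cite{TU}.
\end{example}

When $R$ is a rational double point, the conclusion of Corollary \ref{cor:iterate} holds for every minimal partial resolution, by \cite[Corollary 5.6]{Ueh}. In higher multiplicity some restriction on $X$ is necessary.

\begin{example}\label{ex:fail}
Let the graph consist of two $(-3)$-curves, and let $X$ be obtained by contracting $E_2$. Then $\Omega N_1\cong N_1\oplus N_2^{\oplus2}$ and $\Omega N_2\cong N_1^{\oplus2}\oplus N_2$. Given an object $A$ of $\Dsg(R)$, write $A\cong N[n]$ with $n\ge1$. Since $N_1\cong(\Omega^nN_1)[n]$ has both $N_1[n]$ and $N_2[n]$ as summands, $A$ lies in $\add N_1$. Thus $\Dsg(R)/\add N_1=0$, although $X$ is singular.
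\end{example}

The Frobenius categories of \cite{IKWY,Ueh} have stable categories that see only configurations of $(-2)$-curves; see \cite[Remark 5.5]{Ueh}. To reach non-Gorenstein points, we have used the dual modules and inverted their syzygy functor.

Several ingredients have precedents. Proposition \ref{prop:twist} is a sheaf-theoretic form of the fact that, over a ring of minimal multiplicity, syzygies of maximal Cohen--Macaulay modules are Ulrich modules \cite{KT}. Chains of fundamental cycles of equal multiplicity, as in the proof of Theorem \ref{thm:intrinsic}, occur in the classification of Ulrich ideals \cite{GOTWY}. Studying a singularity category through the action of $\Omega$ on finitely many modules follows \cite{Che11,Kal}. For Gorenstein rings, constraints on the image of the residue field under a singular equivalence are obtained by other methods in \cite{Put}.

Theorem \ref{thm:main} recovers which curves appear at each stage of the resolution, in the sense of their number and the point from which they arise, but not how they meet. We leave open whether the singularity category determines the resolution graph of an arbitrary rational surface singularity.

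\begin{thebibliography}{GOTWY}
\bibitem[Art]{Art} M.~Artin, On isolated rational singularities of surfaces, Amer. J. Math. 88 (1966).
\bibitem[AR]{AR} M.~Auslander and I.~Reiten, Almost split sequences for rational double points, Trans. Amer. Math. Soc. 302 (1987).
\bibitem[Bel]{Bel} A.~Beligiannis, The homological theory of contravariantly finite subcategories: Auslander--Buchweitz contexts, Gorenstein categories and (co-)stabilization, Comm. Algebra 28 (2000).
\bibitem[BM]{BM} A.~Beligiannis and N.~Marmaridis, Left triangulated categories arising from contravariantly finite subcategories, Comm. Algebra 22 (1994).
\bibitem[Che1]{Che11} X.-W.~Chen, The singularity category of an algebra with radical square zero, Doc. Math. 16 (2011).
\bibitem[Che2]{Che} X.-W.~Chen, The singularity category via the stabilization, arXiv:2511.15387.
\bibitem[GOTWY]{GOTWY} S.~Goto, K.~Ozeki, R.~Takahashi, K.-i.~Watanabe and K.-i.~Yoshida, Ulrich ideals and modules over two-dimensional rational singularities, arXiv:1307.2093.
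\bibitem[HK]{HK} Z.~Hua and B.~Keller, Cluster categories and rational curves, arXiv:1810.00749.
\bibitem[IKWY]{IKWY} O.~Iyama, M.~Kalck, M.~Wemyss and D.~Yang, Frobenius categories, Gorenstein algebras and rational surface singularities, Compos. Math. 151 (2015).
\bibitem[IW]{IW} O.~Iyama and M.~Wemyss, The classification of special Cohen--Macaulay modules, Math. Z. 265 (2010).
\bibitem[Kal]{Kal} M.~Kalck, A new equivalence between singularity categories of commutative algebras, arXiv:2103.06584.
\bibitem[KK]{KK} M.~Kalck and J.~Karmazyn, Noncommutative Kn\"orrer type equivalences via noncommutative resolutions of singularities, arXiv:1707.02836.
\bibitem[KV]{KV} B.~Keller and D.~Vossieck, Sous les cat\'egories d\'eriv\'ees, C. R. Acad. Sci. Paris S\'er. I Math. 305 (1987).
\bibitem[KT]{KT} T.~Kobayashi and R.~Takahashi, Ulrich modules over Cohen--Macaulay local rings with minimal multiplicity, arXiv:1711.00652.
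\bibitem[Lip]{Lip} J.~Lipman, Rational singularities, with applications to algebraic surfaces and unique factorization, Publ. Math. IH\'ES 36 (1969).
\bibitem[Orl]{Orl} D.~Orlov, Formal completions and idempotent completions of triangulated categories of singularities, Adv. Math. 226 (2011).
\bibitem[Put]{Put} T.~J.~Puthenpurakal, On the stable category of maximal Cohen--Macaulay modules over Gorenstein rings II, arXiv:2609.18626.
\bibitem[TU]{TU} Y.~Takashima and H.~Uehara, Singularity categories of rational double points in arbitrary characteristic, arXiv:2408.02532.
\bibitem[Tju]{Tju} G.~N.~Tjurina, Absolute isolatedness of rational singularities and triple rational points, Funct. Anal. Appl. 2 (1968).
\bibitem[Ueh]{Ueh} H.~Uehara, Special Cohen--Macaulay sheaves on partial resolutions of rational surfaces singularities, arXiv:2609.30645.
\bibitem[VdB]{VdB} M.~Van den Bergh, Three-dimensional flops and noncommutative rings, Duke Math. J. 122 (2004).
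\bibitem[Wun]{Wun} J.~Wunram, Reflexive modules on quotient surface singularities, Math. Ann. 279 (1988).
\bibitem[XZO]{XZO} J.~Xu, P.~Zhou and B.~Ouyang, Subfactor categories of triangulated categories, arXiv:1404.4930.
\end{thebibliography}

\end{document}
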